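\documentclass[aps,pre,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{result}{Result}

\begin{document}

\title{Origin of the 3:2 frequency locking of a dragged viscous thread}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A viscous thread falling on a moving belt can lay down loops on alternate
sides. The main frequencies of its transverse and longitudinal motions are
then in the ratio 3:2, a fact known from experiments and computations. We
derive this ratio analytically. For any thread whose trace curves toward
the nozzle axis, the number of transverse oscillations equals the number
of loops plus half the number of inflections. Two alternating loops
therefore require three oscillations, and a 2:1 figure-of-eight motion
cannot produce them. These counts are winding numbers, so no continuous
branch of such states joins any two of the meandering, alternating loop,
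one side looping and coiling patterns. We then introduce an exactly
solvable curvature law. We prove that it has a stable alternating loop
state at all belt speeds between $2/7$ and $1/2$ of the deposition speed,
and that the largest Fourier peaks are in the ratio 3:2 throughout this
range. The same holds for an open set of smooth laws. Other parameter
values give stable states with the ratios 5:4, 7:6, and so on.
\end{abstract}

\maketitle

Syrup poured on a plate forms coils~\cite{review}. If the plate is
replaced by a moving belt, the coils give way to a sequence of stitch
patterns, and the device is known as the fluid mechanical sewing
machine~\cite{CWL,MDRL}. The first instability of the straight trace, to
meandering, is well understood~\cite{RLC,BL}. At lower belt speeds, Welch,
Szeto and Morris~\cite{WSM} measured the spectra of the contact point and
found an unexpected structure in the alternating loop state. The
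transverse motion has lines at 1, 3 and 5 times a fundamental frequency,
the longitudinal motion has lines at 2, 4 and 6 times it, and the strongest
lines are the third and the second. The state is entered and left by
jumps. An earlier description had assumed a 2:1 resonance~\cite{MDRL}.

Later work has reproduced these observations by computation. Brun, Ribe
and Audoly~\cite{BRA} found multiples of one third of the coiling
frequency in simulations of a viscous rod. Brun {\it et al.}~\cite{GM}
showed that inertia is not needed, and reduced the problem to a three
variable ``geometrical model'' with a fitted curvature law. Sze {\it et
al.}~\cite{Sze} continued the periodic orbits of that model numerically.
They found that the patterns lie on separate branches, and left open
whether the branches are connected. The symmetries of the patterns are
reviewed in Ref.~\cite{RBA}. Symmetry accounts for the separation into odd
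and even lines. It cannot select 3:2, because meanders have the same
symmetry and the ratio 1:2. To our knowledge, the ratio has not been
derived, and no stable alternating loop solution has been obtained
analytically in any model.

In this paper we do both. We first obtain a counting law that holds at any
amplitude and depends only on the sign of the curvature. It also shows why
the transitions are jumps. A count of oscillations does not by itself
determine the tallest Fourier peak, so we go on to solve one curvature law
exactly and establish the existence, stability and spectrum of its
alternating loops. No simulations are used. The decimal numbers in the
proofs are values of the elementary functions displayed.

\section{model}
\label{model}

Let $x$ and $y$ be the transverse and longitudinal coordinates of the
contact point. They are measured from the nozzle axis, with $y$ increasing
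upstream. The thread is laid down at speed $U_c$ on a belt moving at speed
$U$, and we assume throughout that $V=U/U_c$ lies in $(0,1)$. The
deposited arc length $s$ serves as time. If the trace makes an angle
$\theta$ with the $y$ axis and has curvature $\kappa$, the no-slip
condition gives~\cite{MDRL,GM}
\begin{equation}
x'=\sin\theta,\qquad y'=\cos\theta-V,\qquad \theta'=\kappa .
\label{kin}
\end{equation}
We resolve the position along and across the trace,
\begin{equation}
\xi=y\cos\theta+x\sin\theta,\qquad \eta=y\sin\theta-x\cos\theta ,
\end{equation}
so that $y+ix=(\xi-i\eta)e^{i\theta}$ and
\begin{equation}
\xi'=1-V\cos\theta-\kappa\eta,\qquad \eta'=\kappa\xi-V\sin\theta .
\label{body}
\end{equation}
Here $\eta$ is the signed distance from the tangent line to the nozzle
axis.

We call a motion {\it restoring} if
\begin{equation}
\kappa(s)=K(s)\,\eta(s),\qquad K\ge 0,
\label{restoring}
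\end{equation}
with $K$ integrable over finite intervals. In words, the trace never
curves away from the side on which the nozzle lies. The coefficient $K$
may depend in any way on the state of the thread and on its history.

The geometrical model is the main example. In units of the coiling radius,
and with $\xi=r\cos\phi$ and $\eta=r\sin\phi$, its law is~\cite{GM}
\begin{equation}
\kappa=\sqrt r\,\Big(1+\frac{b^2r\cos\phi}{1-b\cos\phi}\Big)\sin\phi,
\qquad b=0.715 .
\label{fit}
\end{equation}
Thus $K>0$ whenever $r<(1+b)/b^2\approx3.35$. The singularity
$K\sim r^{-1/2}$ is integrable, because the contact point moves with speed
at least $1-V$. Every orbit of the model that stays within this radius is
therefore restoring.

Our second example is chosen to be solvable:
\begin{equation}
\kappa=\begin{cases}0, & |\eta|<d-\epsilon\xi,\\
\operatorname{sgn}\eta, & \text{otherwise,}\end{cases}
\label{law}
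\end{equation}
with $0<d<1$ and $\epsilon\ge0$ small. The trace is straight while its
tangent passes close to the axis, and has unit radius otherwise. For
$\epsilon>0$ the thread bends more readily when it points away from the
axis than when it points toward it, as it does in Eq.~(\ref{fit}). The
traces consist of arcs and segments, like the paths of
Dubins~\cite{Dubins}. On a stationary belt, the unit circle about the axis
is a coiling solution of frequency 1.

A {\it periodic state} is a solution in which $x$, $y$ and $e^{i\theta}$
have a period $L=2\pi/\omega$. An {\it inflection} is a zero of $\eta$,
and a {\it stitch} is the part of the trace between consecutive
inflections. A {\it loop} is a passage of $\theta$ through $\pi$ modulo
$2\pi$, where the thread is laid directly downstream. We write $I$ and $M$
for the numbers of inflections and loops in a period. The numbers of
oscillations, $N_x$ and $N_y$, are half the numbers of sign changes of
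$x'$ and $y'$. The mean frequencies of the two motions are thus
$N_x\omega$ and $N_y\omega$.

A state is {\it symmetric} if a shift by $L/2$ acts as the reflection
$(x,\theta)\to(-x,-\theta)$. Then $x$ contains only odd multiples of
$\omega$, and $y$ only even ones. Meanders and alternating loops are the
symmetric states with two stitches per period, carrying no loop and one
loop each, respectively.

\section{results and discussion}
\label{results}

\subsection{Counting the oscillations}

We call an inflection {\it steep} if $\cos\theta<V$ there, and write $I_*$
for the number of steep inflections in a period.

\begin{result}
\label{count}
In every periodic restoring state,
\begin{equation}
N_x=M+\tfrac12 I,\qquad N_y=M+I_* .
\label{counts}
\end{equation}
Moreover, $x$ is positive at each of its maxima and negative at each of
its minima.
\end{result}

To prove this, note that $\eta$ and $\sin\theta$ obey a homogeneous linear
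system with integrable coefficients,
\begin{equation}
\eta'=K\xi\,\eta-V\sin\theta,\qquad (\sin\theta)'=K\cos\theta\;\eta .
\end{equation}
If they vanished together, they would vanish identically. Then $y'$ would
be the nonzero constant $\pm1-V$, which contradicts periodicity. Hence
$\sin\theta\ne0$ at an inflection $s_0$. Integrating from that point,
\begin{equation}
\eta(s)=-V\int_{s_0}^{s}\exp\Big(\int_t^sK\xi\Big)\sin\theta(t)\,dt .
\end{equation}
The zero is therefore isolated. The sign of $\eta$ changes from $+$ to $-$
if $\sin\theta>0$, and from $-$ to $+$ if $\sin\theta<0$.

Consider a stitch with $\eta>0$; the other case is its mirror image. The
angle $\theta$ is nondecreasing. It starts with $\sin\theta<0$ and ends
with $\sin\theta>0$. Up to a common multiple of $2\pi$, it therefore runs
\begin{equation}
\text{from}\quad -\alpha\quad\text{to}\quad 2\pi m+\tilde\alpha,
\qquad 0<\alpha,\tilde\alpha<\pi,
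\label{swing}
\end{equation}
where $m\ge0$ is the number of loops in the stitch. The trace must
overshoot the upstream direction before it can reverse its sense of
turning.

On the way, $\theta$ passes through $0,\pi,\dots,2\pi m$, so $x'$ changes
sign $2m+1$ times. Summing over the $I$ stitches gives $2N_x=2M+I$. At
$\theta=j\pi$ we have $x=-(-1)^j\eta$. This is negative for even $j$,
where $x$ has a minimum, and positive for odd $j$, where it has a maximum.

Similarly, $y'$ changes sign when $\theta$ passes through $\pm\arccos V$
modulo $2\pi$. By Eq.~(\ref{swing}), this happens twice for each loop, and
once more at each end of the stitch that is steep. Summing gives
$2N_y=2M+2I_*$. Finally, if $I=0$, then $\theta$ is monotonic and changes
by $\pm2\pi M$ in a period, and the same counts apply. This completes the
proof.

\begin{table}
\caption{Oscillation counts of the four observed states. For symmetric
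states $I_*$ is 0 or 2. For meanders it must be 2, because $y$ has to turn
around. The last column is the invariant of Result~\ref{rigid}.}
\label{table}
\begin{ruledtabular}
\begin{tabular}{lccccc}
State & $M$ & $I$ & $N_x$ & $N_y$ & $I/(2N_x)$\\
\hline
Translated coiling & 1 & 0 & 1 & 1 & 0\\
Alternating loops & 2 & 2 & 3 & $2+I_*$ & $1/3$\\
One side looping & 1 & 2 & 2 & $1+I_*$ & $1/2$\\
Meandering & 0 & 2 & 1 & 2 & 1\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{table} applies Eq.~(\ref{counts}) to the observed states. When
the looping states have no steep inflections, it gives 1:1, 3:2, 2:1 and
1:2, the four ratios reported in Ref.~\cite{WSM}. For alternating loops,
each loop supplies one transverse oscillation and the pair of inflections
supplies the third. The mean transverse frequency is thus always $3\omega$,
while the longitudinal motion repeats at $2\omega$. Steep inflections can
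add a secondary wiggle to $y$, but $y'$ still reaches its extreme value
$-(1+V)$ exactly twice per period. The count of $N_x$ does not require a
constant deposition speed, since its proof is unchanged if $V$ varies with
$s$ inside $(0,1)$.

Any state with loops of both senses has $M\ge2$ and $I\ge2$, and hence
$N_x\ge3$. A figure-of-eight orbit has $N_x=1$, so it cannot lay down
alternating loops. The higher Fourier lines also have a minimum size. Let
$a_n$ be the amplitude of $x$ at frequency $n\omega$, and let $x_*$ be the
smallest value of $|x|$ at a turning point. Then
\begin{equation}
\sum_{n\ge N_x}a_n\ge x_*>0 .
\end{equation}
This follows by the classical alternation argument. If the sum were less
than $x_*$, the Fourier series truncated at order $N_x-1$ would alternate
in sign at the $2N_x$ turning points. It would then have more zeros than
its degree allows.

\subsection{Why the transitions are jumps}

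By a {\it branch} we mean a one parameter family of periodic restoring
states in which $V$, $L$ and the functions $x$, $y$, $e^{i\theta}$ vary
continuously. The period $L$ need not be the least one, so branches may be
joined at period multiplying bifurcations, as well as at folds and
symmetry breaking points.

\begin{result}
\label{rigid}
The numbers $N_x$, $I$ and $M$ are constant along a branch, and the ratio
$I/(2N_x)$ is constant along any chain of joined branches. If
$x^2+y^2\le r_{\max}^2$ on an orbit, its period satisfies
\begin{equation}
L\le \frac{4\pi N_x\,r_{\max}}{1-V^2}.
\label{period}
\end{equation}
\end{result}

We have seen that the closed plane curve $(\sin\theta,\eta)$ avoids the
origin and crosses the line $\eta=0$ only clockwise. It therefore winds
$I/2$ times around the origin. The curve $(x,\sin\theta)$ also avoids the
origin, since $|x|=|\eta|$ when $\sin\theta=0$. It crosses $x=0$ only
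clockwise, because $x'=\sin\theta$. By Result~\ref{count}, it does so once
between consecutive turning points, so it winds $N_x$ times. Winding
numbers do not change under continuous deformation. Repeating the period
multiplies both by the same integer. This proves the first statement.

For the second, Eq.~(\ref{kin}) shows that the mean of $\cos\theta$ is
$V$. Integrating $\xi'$ over a period then gives
$\oint\kappa\eta\,ds=(1-V^2)L$. Between consecutive turning points of $x$,
the angle $\theta$ stays in an interval of length $\pi$ and reverses at
most once. Hence $\oint|\kappa|\,ds\le4\pi N_x$, and Eq.~(\ref{period})
follows from $|\eta|\le r_{\max}$.

The four states of Table~\ref{table} have four different values of the
invariant, so none can deform continuously into another. Nor can a bounded
branch end through a divergence of its period while $V$ stays away from 1.
This accounts for the jumps in Ref.~\cite{WSM}. It also shows that one side
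looping is not a symmetry-broken form of alternating loops, despite the
resemblance noted there. For the geometrical model, it answers the
question left open in Ref.~\cite{Sze} inside the disc $r<3.35$. Any chain
of branches that connects two of these patterns at $0<V<1$ must leave that
disc.

\subsection{An exact solution}

We now turn to the law (\ref{law}), and to the heights of the Fourier
peaks.

\begin{result}
\label{exact}
(a) Let $d=1/3$ and let $\epsilon>0$ be sufficiently small. For every $V$
with $2/7\le V\le1/2$ there is an asymptotically stable alternating loop
state with $N_x=3$ and $N_y=2$. The largest Fourier line of $x$ is at
$3\omega$, and the largest line of $y$ is at $2\omega$. Each line above
$6\omega$ has less than $15\%$ of the amplitude of the largest line of the
same coordinate.

(b) For every $m\ge1$ there are values of $d$ and $\epsilon$, and an
interval of $V$, with an asymptotically stable symmetric state that has
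$m$ loops in each stitch. Its largest lines are at $(2m+1)\omega$ in $x$
and $2m\omega$ in $y$.

(c) These conclusions also hold for an open set of smooth,
mirror-symmetric, restoring curvature laws.
\end{result}

We first solve the case $\epsilon=0$ and then add the damping due to
$\epsilon$. The bounds on the spectrum follow in Sec.~\ref{spectrum}.

{\it The stitch map.} Let $\epsilon=0$, and start at an inflection with
$\xi=\zeta$ and $\theta=-\alpha$. By Eq.~(\ref{body}), the trace is
straight for a length $\ell$, during which $\xi$ increases by $g$, where
\begin{equation}
\ell=\frac{d}{V\sin\alpha},\qquad g=\ell\,(1-V\cos\alpha).
\end{equation}
An arc with $\kappa=1$ follows. Its center,
$[\xi+i(1-\eta)]e^{i\theta}$ in the plane of $y+ix$, moves with the belt
at velocity $-V$. Suppose that the arc ends at
$\theta=2\pi m+\tilde\alpha$, and that the next inflection has
$\xi=\tilde\zeta$. With $\tilde g=g(\tilde\alpha)$, we have
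\begin{multline}
[\zeta+g+i(1-d)]e^{-i\alpha}-V(2\pi m+\alpha+\tilde\alpha)\\
=[\tilde\zeta-\tilde g+i(1-d)]e^{i\tilde\alpha}.
\end{multline}
The real and imaginary parts are
\begin{align}
F(\alpha)+F(\tilde\alpha)&=\tilde\zeta\cos\tilde\alpha-\zeta\cos\alpha,
\label{map1}\\
\cos\alpha-\cos\tilde\alpha&=\zeta\sin\alpha+\tilde\zeta\sin\tilde\alpha,
\label{map2}
\end{align}
where, with $\Theta=m\pi+\alpha$,
\begin{equation}
F(\alpha)=\sin\alpha-V\Theta+\ell\,(\cos\alpha-V).
\label{F}
\end{equation}
After a reflection, the next stitch starts from
$(\tilde\alpha,\tilde\zeta)$ in the same way. Symmetric states are thus
the fixed points of this map, given by $\zeta=0$ and $F(\alpha)=0$.

Linearizing Eqs.~(\ref{map1}) and (\ref{map2}) about a fixed point gives
$F'(\delta\alpha+\delta\tilde\alpha)=(\tilde\zeta-\zeta)\cos\alpha$ and
$\delta\tilde\alpha-\delta\alpha=\zeta+\tilde\zeta$, where
\begin{equation}
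F'=\cos\alpha-V-\frac{d\,(1-V\cos\alpha)}{V\sin^2\alpha}.
\label{Fprime}
\end{equation}
The multipliers $\lambda$ and $1/\lambda$ therefore satisfy
\begin{equation}
\lambda+\frac1\lambda=2\,\frac{\cos\alpha+F'}{\cos\alpha-F'} .
\end{equation}
They are nonreal and of unit modulus if $\alpha<\pi/2$ and $F'<0$.

The condition $F'<0$ is immediate if $\cos\alpha\le V$. If $\cos\alpha>V$,
then $1-V\cos\alpha>\sin^2\alpha$ and $V(\cos\alpha-V)\le1/4$, so it still
holds when $d\ge1/4$. For such $d$, the function $F$ decreases from
$+\infty$ to $-\infty$ on $(0,\pi)$ and has exactly one root.

{\it Consistency of the arc.} We must check that $\eta>d$ inside the arc.
Put $u=\theta-m\pi$, which runs from $-\Theta$ to $\Theta$, and
$G=\cos\alpha-d/V$. On the arc,
\begin{gather}
x=G-\cos\theta,\qquad y=\sin\theta-Vu,\\
\eta=1-(-1)^m\,(Vu\sin u+G\cos u).
\label{eta}
\end{gather}
Since $\eta$ is even in $u$, we take $u\ge0$. The definition of $G$ and
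the equation $F=0$ can be combined as
$V\Theta+iG=[g+i(1-d)]e^{-i\alpha}$. For $u=m\pi+v$ with $0\le v<\alpha$,
it follows that
\begin{align}
\eta&\ge1-V\Theta\sin v-G\cos v\nonumber\\
&=1-(1-d)\cos(\alpha-v)+g\sin(\alpha-v)>d .
\end{align}
For $m=0$ this covers the whole arc. For $m=1$ and $0\le u\le\pi$,
Eq.~(\ref{eta}) gives $\eta\ge1-|G|$, with $\eta=1+G$ at $u=0$. Because
$G<1-d$ always, the arc is consistent precisely when
\begin{equation}
\cos\alpha+1-d-d/V>0 .
\label{consistent}
\end{equation}
At the two ends of the arc, $|\eta'|$ equals $V\sin\alpha$ on the straight
side and $V\sin\alpha+g$ on the curved side, and $\eta'$ has the same sign
on both. The switching is therefore transversal, and the map is smooth in
$\alpha$, $\zeta$, $V$ and $\epsilon$.

{\it Damping.} A fixed point with nonreal multipliers persists for small
$\epsilon$, by the implicit function theorem. Its multipliers remain
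complex conjugates, so its stability is decided by their product $D$.

For constant $\kappa$, the flow in $(\xi,\eta,\theta)$ has zero
divergence. Let $h=|\eta|-d+\epsilon\xi$. Between two crossings of the
surface $h=0$, the flow preserves the flux $|h'|\,d\xi\,d\theta$. Hence
$D$ is the product, over the two ends of an arc, of the ratio of $h'$ just
after the switch to $h'$ just before it. For $\eta>0$,
\begin{equation}
h'=\kappa\,(\xi-\epsilon\eta)-V\sin\theta+\epsilon\,(1-V\cos\theta).
\end{equation}
Label the start of the arc by $+$ and its end by $-$. With
$p=V\sin\alpha$ and $q=\epsilon(1-V\cos\alpha)$, we obtain
\begin{equation}
D=\frac{1+(\xi_+-\epsilon\eta_+)/(p+q)}
{1-(\xi_--\epsilon\eta_-)/(p-q)} .
\label{D}
\end{equation}

An arc begins and ends at the same value of $x$. By symmetry, the midpoint
of each straight segment therefore lies at $x=0$, say at $y=y_0$. If the
segment has length $2\ell$, and $g=\ell(1-V\cos\alpha)$ as before, then
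\begin{equation}
\xi_\pm=y_0\cos\alpha\pm g,\qquad \eta_\pm=p\ell\mp y_0\sin\alpha .
\end{equation}
The conditions $\eta_\pm=d-\epsilon\xi_\pm$ give
$y_0\sin\alpha=\epsilon g$ and $p\ell=d+O(\epsilon^2)$. Consequently
$\xi_\pm-\epsilon\eta_\pm=\pm g+\epsilon(g\cot\alpha-d)+O(\epsilon^2)$,
and Eq.~(\ref{D}) becomes
\begin{equation}
D=1-\frac{2\epsilon\ell\,\Delta}{p\,(p+g)}+O(\epsilon^2),
\end{equation}
where
\begin{align}
\Delta&=V^2\sin^2\alpha+(1-V\cos\alpha)(1-2V\cos\alpha)\nonumber\\
&=(1-V\cos\alpha)^2+V(V-\cos\alpha).
\label{Delta}
\end{align}
For small $\epsilon>0$, the state attracts if $\Delta>0$ and repels if
$\Delta<0$. The two forms of $\Delta$ show that it is positive if either
$V\le1/2$ or $\cos\alpha\le V$.

{\it The window.} Take $m=1$ and $d=1/3$. For $\alpha<\pi/2$, the function
$F$ decreases with $V$ as well as with $\alpha$. We find $F(\pi/3)=-0.042$
at $V=2/7$, and $F(0.21)=0.061$ at $V=1/2$. The root therefore satisfies
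\begin{equation}
0.21<\alpha<\pi/3\qquad\text{for}\quad 2/7\le V\le1/2 .
\label{alpha}
\end{equation}
The left side of Eq.~(\ref{consistent}) then exceeds $1/2+2/3-7/6=0$, so
the state exists. It is stable because $V\le1/2$. Since
$\cos\alpha>1/2\ge V$, it has no steep inflections, and
Result~\ref{count} gives $N_x=3$ and $N_y=2$. All these inequalities are
strict on a closed interval of $V$, so a single bound on $\epsilon$
suffices.

This range is nearly the whole stable window. At $V=0.27$ we have
$F(0.97)=0.157$. For $V\le0.27$ it follows that $\alpha>0.97$, and
Eq.~(\ref{consistent}) fails. At $V=1/2$ we have $F(0.22)=-0.009$, so
$\alpha<0.22$ for all larger $V$. For $V\ge0.53$ this gives
$V\Theta-\sin\alpha>1.5$, and $F=0$ then implies $V\sin\alpha<(1-V)/4.5$.
The first term of $\Delta$ is thus less than $0.024(1-V)$, while the
second is less than $-0.034(1-V)$. The state is unstable there.

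For comparison, numerical continuation of Eq.~(\ref{fit}) gives the stable
window $0.289<V<0.555$~\cite{Sze}. The agreement is partly by design,
since the lower edge depends on our choice of $d$. The bifurcations at the
edges also differ from those reported for the fitted law.

The same formulas describe meanders. For $m=0$ and $d=1/3$, the root has
$\alpha<\pi/2$ when $V>4/(3\pi)$. It also has $\cos\alpha<V$, because
$F(\beta)=\sin\beta-\beta\cos\beta>0$ at $\beta=\arccos V$. Meanders are
therefore stable at each $V$ between $4/(3\pi)$ and 1, for small enough
$\epsilon>0$.

\subsection{The Fourier spectrum}
\label{spectrum}

Set $\epsilon=0$ again and measure $s$ from the middle of an arc with
$\kappa=1$. The quarter period is $Q=\Theta+\ell$, so $\omega=\pi/(2Q)$.
The function $x$ is even, $y$ is odd, and both vanish at $s=Q$. Hence
\begin{equation}
x=\sum_{n\ \rm odd}A_n\cos n\omega s,\qquad
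y=\sum_{n\ \rm even}B_n\sin n\omega s .
\end{equation}
On the arc, $x''=(-1)^m\cos s$ and $y''=-(-1)^m\sin s$. On the segment,
both vanish. Two integrations by parts give
\begin{equation}
|A_n|=\frac{4\,|C(n\omega)|}{\pi\omega n^2},\qquad
|B_n|=\frac{4\,|S(n\omega)|}{\pi\omega n^2},
\label{amps}
\end{equation}
where
\begin{align}
C(k)&=\int_0^\Theta\cos s\,\cos ks\,ds\nonumber\\
&=\frac{\sin\Theta\cos k\Theta-k\cos\Theta\sin k\Theta}{1-k^2},
\label{C}\\
S(k)&=\int_0^\Theta\sin s\,\sin ks\,ds\nonumber\\
&=\frac{k\sin\Theta\cos k\Theta-\cos\Theta\sin k\Theta}{1-k^2}.
\label{S}
\end{align}
We now bound these amplitudes for $m=1$ and $d=1/3$, over the whole range
(\ref{alpha}).

{\it The frequency.} Eliminating $V=1/(3\ell\sin\alpha)$ from $F=0$ gives
\begin{equation}
\ell\sin\alpha\,(\sin\alpha+\ell\cos\alpha)=\tfrac13(\pi+\alpha+\ell).
\end{equation}
This quadratic in $\ell$ has one positive root. Given a trial frequency
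$\omega_0\le0.3$, put $Q_0=\pi/(2\omega_0)$ and $\ell_0=Q_0-\pi-\alpha$,
and define
\begin{equation}
f(\alpha)=\ell_0\sin\alpha\,(\sin\alpha+\ell_0\cos\alpha).
\end{equation}
Then $\omega-\omega_0$ has the sign of $f(\alpha)-Q_0/3$.

The function $\ln f$ is concave on our range. Indeed, $\ell_0$ and
$\sin\alpha$ are positive and concave. The last factor, $w$, satisfies
$ww''-w'^2=\sin^2\alpha-\ell_0^2$, which is negative because $\ell_0>1$.
We use the following values:
\begin{center}
\begin{tabular}{ccll}
$\omega_0$ & $Q_0/3$ & & \\
\hline
0.24 & 2.182 & $f(0.21)=2.218$, & $f(0.42)=3.810$\\
0.28 & 1.870 & $f(0.42)=1.903$, & $f(\pi/3)=1.940$\\
0.30 & 1.745 & $f(0.7)=1.537$, & $(\ln f)'(0.7)=-0.055$
\end{tabular}
\end{center}
In the first two rows, concavity gives $f>Q_0/3$ between the listed
points. In the third, the tangent line to $\ln f$ gives $f<1.59$ on the
whole range. Therefore
\begin{equation}
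0.24<\omega<0.30,\quad\text{and}\quad
\omega>0.28\ \text{ if }\ \alpha\ge0.42 .
\label{omega}
\end{equation}

{\it The third line exceeds the first.} We need $C(3\omega)>9|C(\omega)|$.
Splitting the integral at $s=\pi$,
\begin{equation}
C(k;\alpha)=P(k)-\int_0^\alpha\cos v\,\cos[k(\pi+v)]\,dv ,
\label{split}
\end{equation}
with $P(k)=k\sin(\pi k)/(1-k^2)$. The product formula for the sine gives
$P=\pi k^2\prod_{j\ge2}(1-k^2/j^2)$. Thus $P'/P\ge2/k-3k/2>0$ for $0<k<1$,
and $P$ is increasing.

For $k\le0.3$, the angle $k(\pi+v)$ is less than $\pi/2$, so $C(k;\alpha)$
increases with $k$ and decreases with $\alpha$. For $k=3\omega$, this
angle lies between $0.72\pi$ and $1.2\pi$, where the cosine is negative.
Hence
\begin{equation}
C(3\omega)\ge P(3\omega)\ge P(0.72)>1.15 .
\label{C3}
\end{equation}

If $\omega\le0.28$, then $\alpha<0.42$ by Eq.~(\ref{omega}). In this case
$C(\omega)$ lies between $C(0.24;0.42)=-0.109$ and $C(0.28;0.21)=0.106$.
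So $9|C(\omega)|<1$, which is enough.

If $\omega>0.28$, the cosine in Eq.~(\ref{split}) is below $-0.8$ at
$k=3\omega$, and $P(0.84)>1.374$. Thus $C(3\omega)>1.374+0.8\sin\alpha$.
On one side, $9C(\omega)\le9C(0.30;0.21)=1.346$. On the other,
\begin{equation}
C(3\omega)+9C(\omega)>1.374+0.8\sin\alpha+9C(0.28;\alpha).
\end{equation}
The derivative of the right side is
$\cos\alpha\,[0.8-9\cos(0.28\Theta)]$, which is negative. Its least value
is therefore at $\alpha=\pi/3$, where it equals $1.374+0.693-2.017>0$.
This proves $|A_3|>|A_1|$.

{\it The other lines.} For every $k$ we have $|C(k)|\le2+\sin\alpha<2.87$.
Since $2.87/25<1.15/9$, the third line of $x$ exceeds all those with
$n\ge5$. Likewise $|S(k)|\le3-\cos\alpha<2.5$. At $k=2\omega$, which lies
between $0.48$ and $0.6$,
\begin{equation}
S(k)\ge\frac{\sin\pi k}{1-k^2}-(1-\cos\alpha)
>\frac{0.95}{0.77}-0.5>0.73 .
\end{equation}
Since $2.5/16<0.73/4$, the second line of $y$ exceeds all the others.

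For $n\ge7$ we have $k=n\omega>1.68$. Equations~(\ref{C}) and (\ref{S})
then bound $|C|$ and $|S|$ by $k/(k^2-1)<0.922$. The ratio of such a line
to the leading one is at most $(0.922/49)/(1.15/9)<0.148$.

These strict inequalities persist for small $\epsilon$. The orbit depends
continuously on $\epsilon$, and the bound $|\kappa|\le1$ makes the
amplitudes $O(n^{-2})$ uniformly, so only finitely many lines need to be
compared. This proves Result~\ref{exact}(a).

{\it More loops.} Fix $m\ge1$ and let $\mu=2m+1$. The equation $F=0$ has
the root $\alpha=\pi/2$ at $V=2(1-d)/(\mu\pi)$. For slightly larger $V$,
the root moves just below $\pi/2$ and has $\cos\alpha<V$. Then $F'<0$ and
$\Delta>0$. For $|u|\le m\pi$, Eq.~(\ref{eta}) gives
$\eta\ge1-m\pi V-|G|$. This tends to $1/\mu$ as $d\to0$ and
$\alpha\to\pi/2$. The state thus exists and is stable for small $d$ and
sufficiently small $\epsilon>0$.

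In the same limit, $\ell\to0$, $\Theta\to\mu\pi/2$ and $\omega\to1/\mu$.
By Eqs.~(\ref{amps})--(\ref{S}), every $A_n$ vanishes except $A_\mu$, and
\begin{equation}
|B_n|\propto\frac{1}{n\,|\mu^2-n^2|}.
\end{equation}
The denominator is concave for $2\le n\le2m$ and increasing for
$n\ge2m+2$. At $n=2$, $2m$ and $2m+2$ it equals $8m^2+8m-6$, $8m^2+2m$ and
$8m^2+14m+6$. Its unique minimum over even $n\ge2$ is therefore at $n=2m$.
Continuity gives Result~\ref{exact}(b). These states have steep
inflections, so the ratio of the peaks can remain $(2m+1)$:$2m$ even when
$N_y=2m+2$.

This limit gives a simple picture of the locking. The thread makes $2m+1$
half turns of a coil, reverses its sense, and makes $2m+1$ more. The
reversals leave the transverse motion a pure sinusoid at the coiling
frequency, and the full period is $2m+1$ coiling periods. For $m=1$ the
fundamental is one third of the coiling frequency, the value observed in
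Ref.~\cite{BRA}.

{\it Smooth laws.} Finally, replace the step in Eq.~(\ref{law}) by a
smooth monotonic function of $h/\delta$ that rises from 0 to 1 within
$|h|<\delta$. At each crossing, $h'$ is linear in $\kappa$ and has the
same sign for $\kappa=0$ and $\kappa=1$. We can therefore use $h/\delta$
as the independent variable inside the layer. The derivatives of $\xi$ and
$\theta$ are then $\delta$ times smooth functions. Passage through the
layer is thus the identity up to $O(\delta)$, together with its first
derivatives, and the stitch map converges in $C^1$ as $\delta\to0$.

The attracting fixed point and the inequalities on its spectrum
consequently survive for small $\delta$. They also survive any further
mirror-symmetric change of the law that is small in $C^1$ near the orbit.
Adding a small positive multiple of $\eta$ to $\kappa$ makes $K>0$, and
this property survives such changes too. This proves
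Result~\ref{exact}(c).

\section{conclusions}
\label{conc}

The 3:2 locking does not require a resonance between two oscillators. A
thread that curves toward its nozzle must overshoot the belt direction
before reversing, and this adds one transverse oscillation to the two made
by a pair of loops. The same count gives the ratios of the other basic
states, and its topological character forces the transitions between them
to be discontinuous. For an explicit curvature law and its smooth
neighbors, we have also proved that alternating loops are stable in a
window of belt speeds and that their largest peaks are in the ratio 3:2.

The scope of these results differs. Results~\ref{count} and \ref{rigid}
apply to every restoring state, including the orbits of the geometrical
model within $3.35$ coiling radii. Result~\ref{exact} concerns the law
(\ref{law}) and its neighbors. We have not proved the corresponding
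existence and peak heights for the fitted law (\ref{fit}), nor derived the
restoring property from the equations of a viscous rod.

That property can be tested with existing side-view measurements. Since
$\tan\theta=\dot x/(\dot y+U)$, the measured orbit determines both
$\kappa$ and $\eta$. Equation~(\ref{counts}) then predicts the number of
transverse oscillations of any periodic restoring pattern from its loops
and inflections alone. Whether the 5:4 and higher states occur in a real
thread remains to be seen.

\end{document}
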